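\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\def\calD{\mathcal{D}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calP{\mathcal{P}}
\def\BB{\mathbb{B}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\Cp{\mathbb{C}_p}
\def\Qp{\mathbb{Q}_p}
\def\Zp{\mathbb{Z}_p}
\def\ttv{\mathtt{v}}
\def\Ainf{A_{\mathrm{inf}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spm}{Spm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The exact radius of the Gauss--Manin connection]{The exact radius of overconvergence for $p$-adic families of Gauss--Manin connections}
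\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how far nearly overconvergent modular forms and their Gauss--Manin connection extend beyond the ordinary locus, compatibly with Frobenius. For every prime $p$ the answer is an explicit function of the $p$-adic weight, and the same function gives the answer for Siegel modular forms of every genus. Existence comes from a sharp bound for Hodge--Tate periods in terms of the Hasse invariant. Optimality comes from the duality between the Lubin--Tate and Drinfeld towers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Maass--Shimura operators enter the theory of $p$-adic $L$-functions through the Gauss--Manin connection on nearly overconvergent modular forms. Harron--Xiao \cite{HX} and Urban \cite{U} showed that this connection varies in $p$-adic families over a sufficiently small neighborhood of the ordinary locus. Liu \cite{Li} extended this to Siegel modular forms, and $p$-adic iterates of the connection were constructed in \cite{AI}, \cite{GPR} and \cite{GHH}. The size of the neighborhood matters, since it decides at which non-ordinary points a form can be evaluated. In this article, we find the largest neighborhood that carries the family of connections, for every prime, every weight and every genus.

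To state the result, let $\ttv$ be the valuation of $\Cp$ with $\ttv(p)=1$. Let $X(v)$ be the locus where the Hasse invariant has valuation at most $v$, inside the compactified modular curve if $g=1$, and inside the good reduction locus of the Siegel variety of genus $g$ if $g\geq2$. A weight is a locally analytic Banach representation $\rho$ of $\GL_g(\Zp)$ (see \S\ref{S:weights}). For $g=1$, the main example is a continuous character $\chi_A:\Zp^\times\to A^\times$ with values in an affinoid algebra, whose specialization at $x\in\Spm(A)$ we denote by $\chi_x$. For small $v$, there is a sheaf $\calN_r(\rho)$ on $X(v)$ of nearly overconvergent forms of weight $\rho$ and type $r$. It has a Frobenius structure, which is the datum used to define $U_p$ (see \S\ref{S:Frobenius}). For a continuous character $\chi:\Zp^\times\to\Cp^\times$, we put
\[
v(\chi)=
\begin{cases}
\displaystyle\frac{p-1}{p+1}\int_{\Zp}\ttv\big(\chi(1+p)-(1+p)^k\big)\,dk&\text{if }p>2,\\[12pt]
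\displaystyle\frac16\int_{\ZZ_2}\ttv\big(\chi(5)-5^{\epsilon+2k}\big)\,dk&\text{if }p=2\text{ and }\chi(-1)=(-1)^\epsilon,
\end{cases}
\]
where $dk$ is the Haar measure of mass one. Finally, we define $w(v)>0$ by
\[
v=\frac{p-1}{p+1}\int_{w(v)}^\infty p^{-\lfloor s\rfloor}\,ds .
\]

\begin{thm}
Let $p$ be any prime and let $v\in(0,\frac p{p+1})$ be rational.
\begin{enumerate}
\item Let $g=1$. If $v<v(\chi_x)$ for all $x\in\Spm(A)$, then each $\calN_r(\chi_A)$ extends to a vector bundle on $X(v)\times\Spm(A)$ whose module of sections $M_r^{\dagger,v}(\chi_A)$ is stable under $U_p$, and there are $A$-linear maps
\[
\nabla^{\chi_A,r}:M_r^{\dagger,v}(\chi_A)\to M_{r+1}^{\dagger,v}(\chi_A\chi_{\mathrm{cycl}}^2)
\]
interpolating the classical Gauss--Manin connections. If $v\geq v(\chi_x)$ for some $x$, then no $\calN_r(\chi_A)$ extends to a vector bundle on $X(v)\times\Spm(A)$ with $U_p$-stable module of sections.
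\item For any $g\geq1$ and any weight $\rho$, the following are equivalent:
\begin{enumerate}
\item $\rho$ is $w(v)$-analytic;
\item all the $\calN_r(\rho)$ extend to $X(v)$, together with their Frobenius structures and the Gauss--Manin connections $\calN_r(\rho)\to\calN_{r+1}(\rho)\otimes\Omega^1$;
\item some $\calN_r(\rho)$ extends to $X(v)$ together with its Frobenius structure.
\end{enumerate}
\end{enumerate}
\end{thm}

For the Siegel forms of weight $(\chi_1,\dots,\chi_g)$ of Andreatta--Iovita--Pilloni \cite{AIP}, the exact range is therefore $v<\min_iv(\chi_i)$; see Example~\ref{E:AIP}. When $p$ is odd, $v(\chi)=\frac p{p+1}$ precisely when $\chi$ takes values in $\Zp^\times$, while
\[
v(\chi)=\tfrac{p-1}{p+1}\,\ttv\big(\chi(1+p)-1\big)\qquad\text{if }\ \ttv\big(\chi(1+p)-1\big)<1 .
\]
Beyond $\frac p{p+1}$ there is no canonical subgroup with which to define $U_p$. Some compatibility with Hecke operators is needed for the question to make sense, because for $g=1$ every line bundle on a smaller $X(u)$ comes from a divisor and so extends to $X(v)$.

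Several ingredients come from earlier work. The constructions of \cite{AIS}, \cite{P} and \cite{AIP} control the Hodge--Tate map to the precision $n-\frac{p^n}{p-1}v$; see also \cite{F2}. For $n=\lceil w(v)\rceil$, this is smaller than $w(v)$ by $(1-p^{n-1}v)/(p-1)$. Chojecki--Hansen--Johansson \cite{CHJ} introduced $w$-ordinary abelian varieties and built modular sheaves over the $w$-ordinary locus; see \cite{DRW} for the Siegel case. Our sheaves are finite level versions of theirs. For elliptic curves, the valuations of the Hodge--Tate map are known from Fargues \cite{F1} and Ye \cite{Y}, and Ye used them to push Pilloni's sheaves further into the supersingular locus. To our knowledge, what is new is the converse in both parts of the theorem, the sharp estimate in genus $g\geq2$, and the resulting closed formula for the radius.

Here is an outline of the proof. A computation with Breuil--Kisin--Fargues modules modulo $p^2$ shows that every point of $X(v)$ is $w(v)$-ordinary. Its first step, modulo $p$, follows Hattori's construction of canonical subgroups \cite{H}. This reduces the structure group of $\omega$ to a group on which $\rho$ is defined. We then view the Gauss--Manin connection as an operator on functions on a de Rham frame bundle, as in \cite{U}, \cite{Li} and \cite{GPR}, and restrict it. Conversely, an extension to $X(v)$ produces a descent datum along a power of Frobenius. Over a Lubin--Tate disc, this datum is forced to be invariant under the units of the quaternion algebra. It therefore descends to Drinfeld's upper half plane, where it is an analytic continuation of $\rho$.

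\section{A geometric construction of nearly overconvergent forms of large radius}

We first compute the radius of analyticity of a character. We then prove the estimate for Hodge--Tate periods and use it to construct the sheaves.

\subsection{Weights}\label{S:weights}
The valuation of a matrix is the least valuation of its entries. The function $w$ is strictly decreasing, satisfies $w(v/p)=w(v)+1$, and is given by
\begin{equation}\label{E:w}
w(v)=n+\frac{1-p^{n-1}(p+1)v}{p-1}\qquad\text{for }\ \frac1{p+1}\leq p^{n-1}v<\frac p{p+1}.
\end{equation}
We put $w(0)=\infty$. For a rational $w>0$, let $G_w^\circ$ be the affinoid group of $g\times g$ matrices $\gamma$ with $\ttv(\gamma-1)\geq w$, and let $G_w=\GL_g(\Zp)\cdot G_w^\circ$. A representation $\rho$ of $\GL_g(\Zp)$ on a $\Qp$-Banach space $V$ is \emph{$w$-analytic} if its orbit maps are given by a continuous linear map $V\to\calO(G_w)\widehat\otimes V$. By Zariski density, this map is an action of $G_w$. A \emph{weight} is a representation that is $w$-analytic for some $w$. A character $\chi_A$ is viewed as a representation on $V=A$, and $\chi_{\mathrm{cycl}}$ is the identity character of $\Zp^\times$.

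\begin{proposition}\label{P:characters}
A continuous character $\chi_A:\Zp^\times\to A^\times$ is $w(v)$-analytic if and only if $v<v(\chi_x)$ for all $x\in\Spm(A)$.
\end{proposition}
\begin{proof}
We use Newton series, in the manner of Amice. Put $w=w(v)$, and let $q=p$ for odd $p$ and $q=4$ for $p=2$. Put $\gamma=1+q$ and $\Gamma=1+q\Zp$. For a rational $t>0$, let $\Gamma_t$ be the union of the closed discs of radius $p^{-t}$ centered on $\Gamma$. Put
\[
I(t)=\int_\Gamma\min\{t,\ttv(1-u)\}\,du,\qquad\tau_x=\max_{u\in\Gamma}\ttv(\chi_x(\gamma)-u)\in(0,\infty].
\]
Then $I$ is continuous and strictly increasing, $I(\infty)=\ttv(q)+\frac1{p-1}$, and $I(\tau_x)=\int_\Gamma\ttv(\chi_x(\gamma)-u)\,du$. We claim that $\chi_A|_\Gamma$ extends to $\Gamma_w$ if and only if
\begin{equation}\label{E:criterion}
I(\tau_x)>I(\infty)-I(w)\qquad\text{for all }x.
\end{equation}

Let $N_j(u)=\prod_{0\leq i<j}(u-\gamma^i)$. Its Gauss valuation on each disc of $\Gamma_t$ is $jI(t)+O(1)$, being a partial sum of a periodic sequence with mean $I(t)$. In the same way, $\ttv(N_j(\chi_x(\gamma)))=jI(\tau_x)+O(1)$ if $\tau_x<\infty$. Also $\ttv(N_j(\gamma^j))=j\ttv(q)+\ttv(j!)\leq jI(\infty)$, with bounded difference when $j$ is a power of $p$. By the $q$-binomial theorem, the series
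\begin{equation}\label{E:Newton}
\sum_{j\geq0}\frac{N_j(y)\,N_j(u)}{N_j(\gamma^j)}
\end{equation}
takes the value $y^n$ at $u=\gamma^n$, for $n\geq0$. It converges for $(y,u)\in\Gamma_t\times\Gamma_w$ if $I(t)+I(w)>I(\infty)$. Now $\ttv(N_{p^m}(\chi_x(\gamma)))\geq p^mI(\min\{\tau_x,m\})$, with equality if $\tau_x<m$. So $\tau_x$ attains its minimum on $\Spm(A)$, by the maximum modulus principle. If \eqref{E:criterion} holds, $\chi_A(\gamma)$ thus maps $\Spm(A)$ into such a $\Gamma_t$, and \eqref{E:Newton} is the required extension.

Conversely, the $j$-th Newton coefficient $c_j(f)$ of $f\in\calO(\Gamma_w)$ is the sum of the residues of $f\,du/N_{j+1}$. Hence $\ttv(c_j(f))+jI(w)\geq-\log_p\|f\|-O(1)$, uniformly in $f$ and $j$. Polynomials are dense and have finitely many nonzero coefficients, so $\ttv(c_j(f))+jI(w)\to\infty$. Taking for $f$ the extension of $\chi_x$, and for $j$ the powers of $p$, gives \eqref{E:criterion} when $\tau_x<\infty$. When $\tau_x=\infty$ it is trivial. This proves the claim.

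For odd $p$, we have $G_w=\mu_{p-1}\times\Gamma_w$ and $I(\infty)-I(w)=\frac{p+1}{p-1}v$, so we are done.

Let $p=2$. Passing to connected components and twisting by $\chi_{\mathrm{cycl}}$, we may assume that $\chi_A(-1)=1$. Put $\sigma_x=\ttv(\chi_x(5)-1)$. If $\sigma_x\leq2$, then $6v(\chi_x)=\sigma_x=\min\{I(\tau_x),2\}$. If $\sigma_x>2$, then $I(\tau_x)=1+3v(\chi_x)>2$. For $v<\frac13$, we have $G_w=\{\pm1\}\times\Gamma_w$ and $I(\infty)-I(w)=6v$, and the result follows.

For $v\geq\frac13$, we have $G_w=\Gamma_w$ and $I(\infty)-I(w)=1+3v\geq2$. Besides \eqref{E:criterion}, we now need the extension $f$ to satisfy $f(-1)=1$. As $f(-1)^2=1$, this can be tested at each $x$. By \eqref{E:criterion}, either $\sigma_x>2$ or $\ttv(\chi_x(5)-5)>2$. In the first case, the terms of \eqref{E:Newton} with $j\geq1$ have valuation greater than $1$ at $u=-1$, so $f(-1)=1$. In the second case the same applies to $f(u)/u$, so $f(-1)=-1$. The condition is thus that $\sigma_x>2$ and $I(\tau_x)>1+3v$, which is equivalent to $v(\chi_x)>v$.
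\end{proof}

\begin{example}\label{E:AIP}
Let $\chi=(\chi_1,\dots,\chi_g)$ be a tuple of $w$-analytic characters. Its $w$-analytic induction consists of the analytic functions $f$ on $G_w$ with $f(b\gamma)=\chi(b)f(\gamma)$ for upper triangular $b\in G_w$. It is a $w$-analytic representation under right translation. These are the weights of \cite{AIP} and \cite{Li}, after pushing forward from Iwahori level. If $v<\min_iv(\chi_i)$, we may take $w=w(v)$. Otherwise, the induction is not $w(v)$-analytic for any choice of $w$, because the diagonal torus acts through $\chi$ on the nonzero functional $f\mapsto f(1)$.
\end{example}

\subsection{Siegel varieties}\label{S:Siegel}
We fix a tame level small enough to give a fine moduli space of principally polarized abelian schemes of dimension $g$ over $\Zp$, and we add the cusps if $g=1$. Let $X$ be the rigid generic fiber of its $p$-adic completion. Let $\omega\subset\calH$ be the Hodge filtration on the relative de Rham cohomology. Let $\Omega^1\cong\Sym^2\omega$ be the sheaf of differentials of $X$, with logarithmic poles at the cusps.

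In this section, $B$ is a principally polarized abelian scheme of dimension $g$ over $\calO_{\Cp}$, and $h=h(B)\in[0,1]$ is the truncated valuation of its Hasse invariant. Thus $X(v)=\{h\leq v\}$. If $h<\frac12$, then $B[p]$ has a \emph{canonical subgroup} $C$. It is isotropic of order $p^g$, lifts the kernel of Frobenius modulo $p^{1-h}$, and varies in families (\cite{F2}, and \cite[\S III.2]{S} for all $p$). In particular, $h(B/C)=ph$ if $h<\frac1{p+1}$. So for $v<\frac p{p+1}$, the rule $B\mapsto B/C$ defines a morphism
\[
\phi:X(v/p)\to X(v).
\]
For $g=1$, it is finite flat of degree $p$, and \'etale away from the cusps \cite[Chapter~3]{K}.

\subsection{The Hodge--Tate map}
Let $\omega_B$ be the module of invariant differentials of the dual of $B$, which the polarization identifies with that of $B$. Let $\alpha:T_pB\to\omega_B$ be the Hodge--Tate map. It is functorial in $B[p^\infty]$, and its reduction modulo $p^n$ is the Hodge--Tate map of $B[p^n]$. Let $\omega_B^+$ be the $\calO_{\Cp}$-span of its image.

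Following \cite{CHJ}, for $w>0$ we say that $B$ is \emph{$w$-ordinary} if $T_pB$ has a basis $(e,f)=(e_1,\dots,e_g,f_1,\dots,f_g)$ such that $\alpha(e)$ is a basis of $\omega_B[1/p]$ and
\[
\alpha(f)=\alpha(e)z\qquad\text{with }\ttv(z)\geq w.
\]
We call $z$ the period matrix of the basis. The reduction of $f$ then spans the kernel $K_B$ of $T_pB/p\to\omega_B^+\otimes\overline\FF_p$. A $g$-tuple in $T_pB$ is \emph{transverse} if it maps to a basis of $(T_pB/p)/K_B$, or equivalently if $\alpha$ maps it to a basis of $\omega^+_B$. Such a tuple is $ea+fc$ with $a\in\GL_g(\Zp)$ and $c\in\mathrm M_g(\Zp)$, and its image is $\alpha(e)(a+zc)$. Hence the set of frames $\alpha(e)\,G_w(\Cp)$ does not depend on the transverse tuple $e$.

\begin{lemma}\label{L:estimate}
Suppose that $h<\frac p{p+1}$, and put $w_1=\frac{p-(p+1)h}{p-1}$. Then $p^{h/(p-1)}\omega_B\subset\omega_B^+$, and $B$ is $\min\{1,w_1\}$-ordinary.
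\end{lemma}
\begin{proof}
Let $\calO^\flat$ be the tilt of $\calO_{\Cp}$ and let $\Ainf=W(\calO^\flat)$, with Frobenius $\varphi$. Let $\xi$ generate the kernel of $\theta:\Ainf\to\calO_{\Cp}$. Its image $\varpi\in\calO^\flat$ has valuation $1$, and $\calO^\flat/\varpi=\calO_{\Cp}/p$.

We use Dieudonn\'e theory over $\calO_{\Cp}$, as in \cite[Lecture~14 and Theorem~17.5.2]{SW2}; see also \cite{La}. It is a fully faithful covariant functor. To a $p$-divisible group $G$, it attaches a finite free $\Ainf$-module $M$, a submodule $M_1\supset\xi M$, and a $\varphi$-linear bijection $\varphi_M:M_1\to M$. It sends $\Qp/\Zp$ to $(\Ainf,\Ainf,\varphi)$ and is compatible with the crystalline theory. In particular, $M/M_1=\Lie G$, $M_1/\xi M$ is the module of invariant differentials of the dual of $G$, and $\varphi_M^{-1}$ lifts the Verschiebung of the Dieudonn\'e module. By functoriality, $T_pG$ is the set of fixed points of $\varphi_M$, and $\alpha$ is reduction modulo $\xi M$.

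Take $G=B[p^\infty]$, and choose a basis of $M$ in which $M_1=\{(x,\xi y):x,y\in\Ainf^g\}$. Then $T_pB$ is the set of solutions of a system
\begin{equation}\label{E:system}
\varphi(x)=ax+\xi by,\qquad\varphi(y)=cx+\xi dy,\qquad\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\GL_{2g}(\Ainf).
\end{equation}
Here $\alpha(x,y)=\theta(x)$, and $a$ reduces modulo $(p,\xi)$ to a Hasse--Witt matrix.

\emph{The system modulo $p$.} We keep the names $a,b,c,d$ for the reductions, so that $\ttv(\det a)=h$ and $\ttv(a^{-1})\geq-h$. We write $Z^{(p)}$ for the entrywise $p$-th power of a matrix $Z$. By Lang's theorem, the solutions modulo $p$ form an $\FF_p$-structure on $\calO^\flat[1/\varpi]^{2g}$. This structure is $T_pB/p$, by counting. Since $p(1-h)>h$, the map
\[
Z\mapsto a^{-1}\big(Z^{(p)}(cZ+\varpi d)-\varpi b\big)
\]
is a contraction of the set of $g\times g$ matrices with $\ttv(Z)\geq1-h$. Let $Z$ be its fixed point. In the variables $u=x-Zy$ and $y$, the system becomes
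\[
u^{(p)}=a'u,\qquad y^{(p)}=cu+d'y,\qquad\text{where }a'=a-Z^{(p)}c,\quad d'=cZ+\varpi d.
\]
We have $\ttv(\det a')=h$, $\ttv(d')\geq1-h$ and $\det d'\neq0$. The solutions with $u=0$ form a $g$-dimensional subspace. With $\varepsilon=\frac{1-h}{p-1}$, they satisfy
\begin{equation}\label{E:small}
\ttv(y)\geq\varepsilon,\qquad\ttv(x)\geq1-h+\varepsilon=p\varepsilon.
\end{equation}

Choose a basis $(e,f)$ of $T_pB$ such that $f$ spans this subspace modulo $p$. Let $\Pi$, $Y$, $U$ be the matrices of the $x$-, $y$-, $u$-components of $e$ modulo $p$. Then $\det U\neq0$ and $U^{(p)}=a'U$, so $\ttv(\det U)=\frac h{p-1}$. The matrix $S=YU^{-1}$ satisfies $S^{(p)}=(c+d'S)a'^{-1}$, and hence
\[
\ttv(S)\geq\min\Big\{-\frac hp,\ \frac{1-2h}{p-1}\Big\}=-\frac hp .
\]
So $\ttv(ZS)\geq1-h-h/p>0$, and the determinant of $\Pi=(1+ZS)U$ has valuation $\frac h{p-1}<1$. The matrix $\Pi_0$ of $\alpha(e)$ agrees with $\Pi$ in $\calO_{\Cp}/p$, so its determinant has the same valuation. This proves the first assertion.

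\emph{The system modulo $p^2$.} Let $(x,y)$ be one of the $f_i$. We must show that $\ttv(\Pi_0^{-1}\theta(x))\geq\min\{1,w_1\}$. Write $x=[\bar x]+px'$ and $y=[\bar y]+py'$, where the bar denotes reduction modulo $p$. By \eqref{E:small},
\[
\ttv\big(\Pi_0^{-1}\theta([\bar x])\big)\geq p\varepsilon-\tfrac h{p-1}=w_1.
\]
It remains to prove that
\begin{equation}\label{E:second}
\ttv\big(\Pi_0^{-1}\theta(x')\big)\geq\min\{0,w_1-1\}.
\end{equation}
This is clear if $h\geq1/p$, for then $-\frac h{p-1}\geq w_1-1$. Let $h<1/p$. By \eqref{E:system} and \eqref{E:small}, the vector $p(\varphi(x')-ax'-\xi by')$ is divisible by the Teichm\"uller lift of an element of valuation $\varepsilon$. As $\calO^\flat$ is a domain, so is $\varphi(x')-ax'-\xi by'$. Since $\varepsilon\leq1$, we get $\ttv(\bar x'^{(p)}-a\bar x')\geq\varepsilon$. Put $t=\Pi^{-1}\bar x'$. From $\Pi^{(p)}=a\Pi+\varpi bY$ we obtain
\[
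t^{(p)}=t-\varpi(\Pi^{(p)})^{-1}bYt+(\Pi^{(p)})^{-1}(\bar x'^{(p)}-a\bar x').
\]
The matrix $\varpi(\Pi^{(p)})^{-1}$ is integral, because $\frac{ph}{p-1}\leq1$. The last term has valuation at least $\varepsilon-\frac{ph}{p-1}=w_1-1$. Thus $p\,\ttv(t)\geq\min\{\ttv(t),w_1-1\}$, which gives $\ttv(t)\geq\min\{0,w_1-1\}$. Finally, $\det(\Pi_0)\Pi_0^{-1}\theta(x')$ and $\det(\Pi)t$ are integral and agree in $\calO_{\Cp}/p$. Both determinants have valuation $\frac h{p-1}<1$, so \eqref{E:second} follows.
\end{proof}

\begin{proposition}\label{P:estimate}
If $h<\frac p{p+1}$, then $B$ is $w(h)$-ordinary. If $h<\frac1{p+1}$, then $K_B=C$, and $\pi:B\to B/C$ sends transverse tuples to transverse tuples.
\end{proposition}
\begin{proof}
For $h\geq\frac1{p+1}$ we have $w(h)=w_1\leq1$, and Lemma~\ref{L:estimate} applies. Let $h<\frac1{p+1}$. The map $\omega_B\to\omega_{B/C}$ induced by $\pi$ is the Hasse--Witt map modulo $p^{1-h}$, so its determinant has valuation $h$. If $y\in T_pB$ reduces into $C$, then $\pi(y)$ is divisible by $p$, so $\alpha(y)\in p^{1-h}\omega_B$. As $1-h>\frac h{p-1}$, this gives $C\subset K_B$, and the two groups have the same order.

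By Lemma~\ref{L:estimate}, $T_pB$ has a basis $(e,f)$ whose period matrix satisfies $\ttv(z)\geq1$. Then $(e,f/p)$ is a basis of $T_p(B/C)$ with the integral period matrix $z/p$. So $e$ is transverse for $B/C$, and hence so is every tuple that is transverse for $B$.

For $h=0$, the first assertion follows from the connected--\'etale sequence. For $h>0$, we may assume that $B/C$ is $w(ph)$-ordinary, by induction on the integer $n$ in \eqref{E:w}. Since $e$ is transverse for $B/C$, this means that $\ttv(z/p-b)\geq w(ph)$ for some $b\in\mathrm M_g(\Zp)$. The basis $(e,f-peb)$ of $T_pB$ then has a period matrix of valuation at least $w(ph)+1=w(h)$.
\end{proof}

\subsection{The fibration in frames}\label{S:torsor}
Let $v<\frac p{p+1}$ and $0<w\leq w(v)$ be rational, and let $\Fr$ be the bundle of frames of $\omega$. We claim that there is a quasi-compact open subspace $F_w\subset\Fr|_{X(v)}$, which is an \'etale $G_w$-torsor, with fiber $\alpha(e)G_w$ at $B$ for $e$ transverse. At a cusp or a Tate curve, the fiber is $\frac{dt}t\,G_w$.

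It suffices to find a quasi-compact \'etale surjection $X'\to X(v)$ and a frame $s$ over $X'$ that lies in the prescribed fiber at every $\Cp$-point. Indeed, the transition matrix of $s$ on $X'\times_{X(v)}X'$ then takes values in $G_w$, and we let $F_w$ be the image of the \'etale map $X'\times G_w\to\Fr$.

Choose an integer $n\geq w+1$. Over the good reduction locus of $X(v)$, consider the finite \'etale cover classifying bases of $B[p^n]$. Cover it by finitely many affinoids $\Spm(R)$, each lying over an affine open of the formal model on which $\omega$ is free. The universal torsion points extend over the integrally closed ring $R^\circ$. Lift their Hodge--Tate images in $\omega\otimes R^\circ/p^n$ to sections $s_1,\dots,s_{2g}$. At each point, these agree modulo $p^n\omega_B\subset p^w\omega_B^+$ with the image under $\alpha$ of a basis of $T_pB$. On the rational subdomain where the maximal minor $s_1\wedge\dots\wedge s_g$ has the largest absolute value, the first $g$ vectors of that basis are transverse. So $s=(s_1,\dots,s_g)$ is as required there, and these subdomains cover the good reduction locus. If $g=1$, we add affinoids covering the Igusa cover of level $p^n$ of $X(0)$, with lifts of $dt/t$ as frames.

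\subsection{Nearly overconvergent sheaves}\label{S:sheaves}
Let $P$ be the bundle of symplectic frames $(s,\eta)$ of $\calH$ in which $s$ is a frame of $\omega$. It is a bundle of affine spaces over $\Fr$. Let $P_w$ be the preimage of $F_w$. For a $w$-analytic weight $(\rho,V)$, we define $\calN_r(\rho)$ to be the sheaf on $X(v)$ of $V$-valued functions $f$ on $P_w$ that are polynomial of degree at most $r$ on the fibers of $P_w\to F_w$ and satisfy
\[
f(s\gamma,\eta\,{}^t\gamma^{-1})=\rho(\gamma)^{-1}f(s,\eta)\qquad(\gamma\in G_w).
\]
Restriction of functions shows that it does not depend on $w$. It is a \emph{Banach bundle}, by which we mean a sheaf that is \'etale locally the completed tensor product of $\calO$ with a Banach space. We have $\calN_r(\rho)=\calN_0(\rho)\otimes\calP_r$, where $\calP_r$ is the vector bundle of polynomials of degree at most $r$ on the space of Lagrangian splittings of the Hodge filtration.

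Let $g=1$. Then $\calP_r=\omega^{-r}\otimes\Sym^r\calH$, and $\calN_r(\chi_A)$ is a vector bundle on $X(v)\times\Spm(A)$ by \'etale descent. We write $M_r^{\dagger,v}(\chi_A)$ for its module of sections. If $v<(p-1)/p^n$ and $w\leq n-1$, Pilloni's torsor $F_n^\times$ is a subtorsor of $F_w$. So for small $v$ we recover the sheaves of \cite{HX}.

\section{The Gauss--Manin connection and its radius of overconvergence}

We now define the connection on these sheaves, and then show that their radius cannot be increased.

\subsection{The connection}\label{S:connection}
Keep $v$, $w$ and $\rho$ as in \S\ref{S:sheaves}. Over $P$, write the Gauss--Manin connection of $\calH$ in the universal frame as $\nabla(s,\eta)=(s,\eta)\vartheta$. \'Etale locally on $X(v)$, choose a section $(s_0,\eta_0)$ of $P_w$, with connection matrix $\left(\begin{smallmatrix}\beta&\lambda\\ \kappa&-{}^t\beta\end{smallmatrix}\right)$. The points of $P_w$ are $\big(s_0\gamma,(s_0Y+\eta_0)\,{}^t\gamma^{-1}\big)$, with $\gamma\in G_w$ and $Y$ symmetric. The vanishing of the two upper blocks of $\vartheta$ is equivalent to
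\[
d\gamma=(Y\kappa-\beta)\gamma,\qquad dY=Y\kappa Y-\beta Y-Y\,{}^t\beta-\lambda .
\]
So the quotient of the (logarithmic) differentials of $P_w$ by the entries of these blocks is the pullback of $\Omega^1$. For a section $f$ of $\calN_r(\rho)$, let $\nabla^{\rho,r}f$ be the image of $df$ in this quotient. This definition involves no choices. Locally $f=\rho(\gamma)^{-1}f_0(Y)$, and
\begin{equation}\label{E:nabla}
\rho(\gamma)\nabla^{\rho,r}f=d_Xf_0+d\rho(\beta-Y\kappa)f_0+\partial_Yf_0\cdot(Y\kappa Y-\beta Y-Y\,{}^t\beta-\lambda),
\end{equation}
where $d\rho$ is the action of the Lie algebra. The right side is independent of $\gamma$ and has degree at most $r+1$ in $Y$. We have thus defined, on all of $X(v)$, a map
\[
\nabla^{\rho,r}:\calN_r(\rho)\to\calN_{r+1}(\rho)\otimes\Omega^1\cong\calN_{r+1}(\rho\otimes\Sym^2),
\]
which is functorial in $\rho$.

For $g=1$ and $\rho=\chi_A$, functoriality says that this map is $A$-linear and commutes with specialization. Put $k=d\chi_A(1)\in A$. Formula \eqref{E:nabla} sends $f\cdot(-Y)^a$ to
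\[
(k-a)\kappa f\cdot(-Y)^{a+1}+\big(df+(k-2a)\beta f\big)(-Y)^a+a\lambda f\cdot(-Y)^{a-1}.
\]
This is Katz's formula \cite[A1.4]{K} for the Gauss--Manin derivative of $fs_0^{k-a}\eta_0^a$, and it is the formula by which the operator is defined in \cite{HX}. So $\nabla^{\chi_A,r}$ extends that operator, and is the classical connection at classical weights.

\subsection{Frobenius structures}\label{S:Frobenius}
Over $X(v/p)$, pullback by the dual of $B\to B/C$ is a horizontal isomorphism $\iota:\calH\to\phi^*\calH$. It respects $\omega$ and multiplies the pairing by $p$. By Proposition~\ref{P:estimate}, it carries $F_w$ onto $\phi^*F_w$. So $(s,\eta)\mapsto(\iota s,p^{-1}\iota\eta)$ identifies $P_w$ with $\phi^*P_w$, and induces the \emph{Frobenius structure}
\[
\Phi:\calN_r(\rho)|_{X(v/p)}\xrightarrow{\ \sim\ }\phi^*\calN_r(\rho).
\]
This identification only rescales the blocks of $\vartheta$, so $\Phi$ is horizontal. For $g=1$, the operator $U_p$ is $p^{-1}\Tr_\phi\circ\,\Phi$, and it preserves $M_r^{\dagger,v}(\chi_A)$.

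Now let $\rho$ be any weight. An \emph{extension of $\calN_r(\rho)$ to $X(v)$ with its Frobenius structure} is a Banach bundle $\calL$ on $X(v)$ with an isomorphism $\Phi:\calL|_{X(v/p)}\to\phi^*\calL$, such that $(\calL,\Phi)$ restricts to $(\calN_r(\rho),\Phi)$ on $X(u)$ for some small $u>0$.

Taking $w=w(v)$, we have proved (a)$\Rightarrow$(b) in the theorem. With Proposition~\ref{P:characters}, we have also proved the existence statement of part~(1). The implication (b)$\Rightarrow$(c) is trivial. The remaining assertions are Propositions~\ref{P:converse} and \ref{P:Up}. They use the fact that Proposition~\ref{P:estimate} is exact for elliptic curves (compare \cite{F1} and \cite[\S2]{Y}), of which we include a proof.

\begin{lemma}\label{L:elliptic}
Let $E/\calO_{\Cp}$ be an elliptic curve with supersingular reduction, and let $0<v<\frac p{p+1}$. If $E$ is $w(v)$-ordinary, then $h(E)\leq v$, and $K_E$ is the canonical subgroup.
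\end{lemma}
\begin{proof}
Let $t$ be a coordinate on the formal group. The degree $\sum_{0\neq Q\in H}\ttv(t(Q))$ of a finite subgroup $H$ is additive in chains of isogenies. A primitive $y=(y_i)\in T_pE$ defines a homomorphism $f_y\in t\calO_{\Cp}[[t]]$ to $\widehat{\mathbb G}_m$, whose derivative at $0$ is $\alpha(y)\neq0$. Taking logarithms shows that its zeros are simple and are torsion points. By the Weil pairing, they form the group $\bigcup_i\langle y_i\rangle$. The series $f_y$ has norm $1$, since it takes the value $\zeta-1$ for every $p$-power root of unity $\zeta$. Its Newton polygon therefore gives
\[
\ttv(\alpha(y))=\sum_{i\geq1}\deg\big(\langle y_i\rangle/\langle y_{i-1}\rangle\big).
\]

We recall the results of Katz and Lubin (\cite[Theorem~3.10.7]{K}, \cite[\S3]{B}). The canonical subgroup $C$ exists exactly when $h<\frac p{p+1}$, and it has degree $1-h$. Any non-canonical subgroup $H$ of order $p$ has degree $h(E/H)=\frac1p\min\{h,\frac p{p+1}\}$, and $E[p]/H$ is canonical in $E/H$. We have $h(E/C)=ph$ if $h<\frac1{p+1}$, and $h(E/C)\geq\frac p{p+1}$ if $h=\frac1{p+1}$. If $h>\frac1{p+1}$, then $h(E/C)=1-h$ and $E[p]/C$ is canonical.

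The chain of isogenies defined by $y$ never backtracks. It thus consists of $j\geq0$ canonical steps followed only by non-canonical ones. If $h\geq\frac p{p+1}$, then $\ttv(\alpha(y))$ is independent of $y$, contrary to the hypothesis. So there is an $n\geq1$ with $\frac1{p+1}\leq p^{n-1}h<\frac p{p+1}$, and then $j\leq n$. Summing the degrees, we find that $\ttv(\alpha(y))-\frac h{p-1}$ equals $j$ if $j<n$, and equals $w(h)>n-1$ if $j=n$. Hence $K_E=C$ and $w(v)\leq w(h)$.
\end{proof}

\subsection{The Lubin--Tate tower}\label{S:LT}
Fix a supersingular elliptic curve $\overline E$ over $\overline\FF_p$. Let $\calD$ be the generic fiber over $\Cp$ of its deformation space. It is an open disc, and $\calD(v)=\{h\leq v\}$ is an annulus in it. The group $\Delta=\Aut(\overline E[p^\infty])$ consists of the units in the maximal order of the quaternion division algebra over $\Qp$. By the Serre--Tate theorem, it acts on $\calD$ and on the universal $p$-divisible group.

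Let $\calM\to\calD$ be the perfectoid space classifying bases $(y_1,y_2)$ of the Tate module. The $\alpha(y_i)$ are sections of $\omega$ over $\calM$, and their ratio is the Hodge--Tate period map
\[
z=\alpha(y_2)/\alpha(y_1):\calM\to\Omega=\mathbb P^1\smallsetminus\mathbb P^1(\Qp).
\]
The duality of Faltings and Fargues, in the form \cite[Theorem~7.2.3]{SW1}, identifies this map with the Drinfeld tower. It is thus a pro-\'etale $\Delta$-torsor. Consequently, for $U\subset\Omega$ open, the $\Delta$-invariant functions on $z^{-1}(U)$ are the rigid analytic functions on $U$. Using an orthonormal basis, one sees that the same holds for functions with values in a $\Qp$-Banach space. We also note that inclusions between quasi-compact opens of $\calM$ can be tested on $\Cp$-points, since such opens come from finite level.

\begin{proposition}\label{P:converse}
If $\calN_r(\rho)$ extends to $X(v)$ with its Frobenius structure, then $\rho$ is $w(v)$-analytic.
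\end{proposition}
\begin{proof}
Let $(\calL,\Phi)$ be the extension. Put $w=w(v)$, $u=v/p^n$ and $w'=w(u)$. We take $n$ so large that $\rho$ is $w'$-analytic and $(\calL,\Phi)$ restricts to $(\calN_r(\rho),\Phi)$ on $X(u)$. Iterating $\Phi$ gives an isomorphism $\Phi_n:\calN_r(\rho)\to\phi^{n*}\calL$ over $X(u)$.

\emph{The descent datum.} Fix an ordinary principally polarized $B_0/\calO_{\Cp}$ of dimension $g-1$, and an isotropic transverse tuple $e^0$ in $T_pB_0$. After a choice of tame level structure, $E\mapsto E\times B_0$ maps $\calD(v)$ to $X(v)$. Let $R\to\calD(v)$ be the finite \'etale cover classifying pairs $(H_1,H_2)$ of cyclic subgroups of $E$ of order $p^n$ that do not contain the canonical subgroup. For $i=1,2$, let $B_i$ be the quotient of $E\times B_0$ by $H_i\times\langle e^0\bmod p^n\rangle$. Then $h(B_i)=h(E)/p^n\leq u$.

Let $y\in T_pE$ lift a generator of $H_i$. Complete $e=(y,e^0)$ to a basis $(e,f)$ of $T_p(E\times B_0)$ with $f$ spanning $K_{E\times B_0}$. The isogeny $B_i\to E\times B_0$ induced by $p^n$ identifies $T_pB_i$ with the span of $(e,p^nf)$. So $e$ is transverse for $B_i$, and by Proposition~\ref{P:estimate} this isogeny is a composite of $n$ quotients by canonical subgroups. With the appropriate tame level structures, the $B_i$ therefore define maps $q_1,q_2:R\to X(u)$ with $\phi^nq_1=\phi^nq_2$. We put
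\[
\delta=(q_2^*\Phi_n)^{-1}\circ q_1^*\Phi_n:\ q_1^*\calN_r(\rho)\to q_2^*\calN_r(\rho).
\]

\emph{Invariance.} The isogeny above identifies $q_i^*F_{w'}$ with the open subspace of the frame bundle of $\omega_{E\times B_0}$ over $R$ whose fibers are $\alpha(y,e^0)G_{w'}$. This description involves only $p$-divisible groups. Hence the action of $\Delta$ on $R$ lifts to $q_i^*F_{w'}$ and to $q_i^*\calN_0(\rho)$.

Let $R_0\subset R$ be the preimage of $\calD(u)$. Over $R_0$, both $q_i^*F_{w'}$ coincide with the torsor $F_{w'}$ of $E\times B_0$. There $\delta$ is built from the Frobenius structure of $\calN_r(\rho)$ itself. So over $R_0$, it preserves the subbundles $\calN_0(\rho)$, and on them it is the map induced by this equality of torsors, which is $\Delta$-equivariant. Every connected component of the smooth curve $R$ surjects onto $\calD(v)$, and so meets $R_0$. By the identity principle, $\delta$ restricts to a $\Delta$-equivariant map $q_1^*\calN_0(\rho)\to q_2^*\calN_0(\rho)$ over all of $R$.

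\emph{Descent to $\Omega$.} Let $\BB$ be the disc $\ttv(z)\geq w$. By Lemma~\ref{L:elliptic}, the subgroups generated by $y_1$ and $y_1+y_2$ modulo $p^n$ define a $\Delta$-equivariant map $z^{-1}(\BB\cap\Omega)\to R$. The frames
\[
s=\alpha(y_1,e^0)\qquad\text{and}\qquad s'=\alpha(y_1+y_2,e^0)=s\cdot(1+zE_{11})
\]
lift it equivariantly to $q_1^*F_{w'}$ and $q_2^*F_{w'}$ respectively; here the $E_{ij}$ are the elementary matrices. These frames trivialize the source and the target of $\delta$. For $m\in V$, the image $\delta(m)$ thus becomes a $\Delta$-invariant function with values in $V\widehat\otimes\Cp$. By \S\ref{S:LT}, it is a rigid analytic function $J_m$ on $\BB\cap\Omega$.

Let $\BB'$ be the finite union of the closed discs of radius $p^{-w'}$ centered on $\BB(\Qp)$. Above $\BB'\cap\Omega$ the curve $E$ is $w'$-ordinary, so $h(E)\leq u$ by Lemma~\ref{L:elliptic}. Our description of $\delta$ over $R_0$ then gives
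\[
J_m(z)=\rho(1+zE_{11})^{-1}m\qquad\text{on }\BB'\cap\Omega.
\]
The right side is analytic on all of $\BB'$, and $\{\BB',\BB\cap\Omega\}$ is an admissible cover of $\BB$. Hence the function $z\mapsto\rho(1+zE_{11})^{-1}m$ on $\BB(\Qp)$ is given by a power series that converges on $\BB$. Its coefficients lie in $V$, and it depends continuously on $m$ by the closed graph theorem.

\emph{Conclusion.} Inversion is an automorphism of $1+\BB$, and the rank one idempotents of $\mathrm M_g(\Zp)$ are all conjugate under $\GL_g(\Zp)$. So for each such idempotent $\epsilon$, the action of $1+z\epsilon$ is given by a continuous map $V\to\calO(\BB)\widehat\otimes V$. The idempotents $E_{ii}$ and $E_{ii}+E_{ij}$, for $i\neq j$, form a basis $(\epsilon_l)$ of $\mathrm M_g(\Zp)$. As $w>0$, the map $(z_l)\mapsto\prod_l(1+z_l\epsilon_l)$ is an isomorphism $\BB^{g^2}\to G_w^\circ$ over $\Qp$. Composing these $g^2$ actions shows that $\rho$ is analytic on $G_w^\circ$, and hence on $G_w$.
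\end{proof}

For modular curves, it is enough to assume stability under $U_p$.

\begin{proposition}\label{P:Up}
Let $g=1$. Let $\calL$ be a vector bundle on $X(v)\times\Spm(A)$ that restricts to $\calN_r(\chi_A)$ over some $X(u)$ with $u>0$. If its module of sections is stable under $U_p$, then $v<v(\chi_x)$ for all $x\in\Spm(A)$.
\end{proposition}
\begin{proof}
Since $X(v)$ is affinoid, the hypothesis is preserved by specialization at $x$. So we may assume that $A$ is a finite extension of $\Qp$, and view $\calL$ as a vector bundle on $X(v)$, with module of sections $L$.

Regard $S=\calO(X(v/p))$ as a finite module over $S_0=\calO(X(v))$ through $\phi$. The restrictions of functions on $X(v)$ are dense in $S$, by Runge's theorem. They generate this module, since its submodules are closed. Let $f\in L$. When $a$ is such a restriction, $\Tr_\phi(a\,\Phi f)=p\,U_p(af)$ lies in $L$. So $a\mapsto\Tr_\phi(a\,\Phi f)$ is an $S_0$-linear map $S\to L$. The trace form of $\phi$ is perfect away from the cusps, which lie in $X(0)$. Therefore $\Phi f$ extends to a section of $\phi^*\calL$ over $X(v/p)$. Thus $\Phi$ extends to a homomorphism $\calL|_{X(v/p)}\to\phi^*\calL$. It is invertible near the ordinary locus, and hence outside a finite set.

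We now follow the proof of Proposition~\ref{P:converse}. The map $\delta:q_1^*\calN_0(\chi_A)\to q_2^*\calN_0(\chi_A)$ is meromorphic on $R$ with finitely many poles, and it is $\Delta$-equivariant as before. Its poles lie above a finite $\Delta$-stable subset of $\calD$. The stabilizer of a point of $\calD$ is the automorphism group of a one-dimensional formal group in characteristic zero, so it is commutative. No subgroup of finite index in $\Delta$ is commutative. Hence all orbits are infinite, and $\delta$ has no poles. The rest of that proof shows that $\chi_A$ is $w(v)$-analytic, and we conclude by Proposition~\ref{P:characters}.
\end{proof}

\end{document}
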